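\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\he}{\widehat{\mathbb{E}}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Sharp Berry-Esseen and Cram\'er theorems for BPREs]
{Necessary and sufficient conditions for the Berry-Esseen bound and
Cram\'er's expansion for a supercritical branching process in a random
environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a supercritical branching process $(Z_n)$ in an i.i.d.\ environment, we
determine the error in the central limit theorem for $\log Z_n$, up to
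constant factors and a term $n^{-1/2}$. This gives a necessary and sufficient
condition for the Berry-Esseen bound. We also obtain a necessary and
sufficient condition for Cram\'er's large deviation expansion. Extinction is
allowed, under a moment condition on the probability of having children, and
the upper bounds are uniform in the initial population size. In particular, in
the absence of extinction, the $L\log L$ condition and a third moment for the
associated random walk give the rate $n^{-1/6}$, and this exponent is optimal.
We also disprove a conjecture of Fan, Hu and Liu and prove a corrected form of it.
\end{abstract}

\maketitle

\section{Introduction and main results}

Branching processes in a random environment (BPRE), which go back to Smith and
Wilkinson \cite{SW} and to Athreya and Karlin \cite{AK}, describe a population
whose offspring law is drawn afresh in each generation. In the supercritical
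regime the logarithm of the population size stays close to a random walk, so
one expects it to obey the limit theorems for sums of independent variables.
Under various moment assumptions this was confirmed by Bansaye and Berestycki
\cite{BB} for large deviation principles, by Huang and Liu \cite{HL} for the
central limit theorem, by Grama, Liu and Miqueu \cite{GLM} for the
Berry-Esseen bound and Cram\'er's expansion, and by Buraczewski and Dyszewski
\cite{BDy} for precise large deviations. In this article we find out exactly
when the two theorems of \cite{GLM} hold.

Let $\xi=(\xi_0,\xi_1,\dots)$ be an i.i.d.\ sequence. Each $\xi_n$ determines a
law $(p_i(\xi_n))_{i\ge0}$ on the non-negative integers, with generating
function $f_n$ and mean $m_n$. The process is given by
\[
Z_{n+1}=\sum_{i=1}^{Z_n}N_{n,i},\qquad n\ge0,
\]
where, given $\xi$, the $N_{n,i}$ are independent and $N_{n,i}$ has generating
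function $f_n$. We write $\p_z$ for the annealed law when $Z_0=z\ge1$, and we
put $\p=\p_1$ and $\p_\xi=\p(\,\cdot\mid\xi)$. The expectations are $\e_z$,
$\e$ and $\e_\xi$. Set
\[
X_n=\log m_n,\qquad S_n=X_0+\dots+X_{n-1},\qquad \ell_n=-\log(1-p_0(\xi_n)).
\]
For functions of $\xi_0$ the index is often dropped, so that $X=X_0$ and
$\ell=\ell_0$. Note that $X\ge-\ell$. We always assume that
\[
\mu=\e X\in(0,\infty)\qquad\text{and}\qquad \sigma^2=\e(X-\mu)^2\in(0,\infty).
\]
The letters $c$ and $C$ denote positive constants which may depend on the law
of the environment, but not on $n$, $x$ or $z$. We write $u\asymp v$ when
$cv\le u\le Cv$. With $\Phi$ the standard normal distribution function, let
\[
\Delta_n(z)=\sup_{x\in\mathbb R}\Big|\p_z\Big(\frac{\log(Z_n/z)-n\mu}{\sigma\sqrt n}\le x
\,\Big|\,Z_n>0\Big)-\Phi(x)\Big|,
\]
and put $\Delta_n=\Delta_n(1)$ and $\Delta_n^*=\sup_{z\ge1}\Delta_n(z)$. By the
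Markov property, a bound for $\Delta_n^*$ also applies to
$\log(Z_{n_0+n}/Z_{n_0})$, uniformly in $n_0$. We shall refer to the conditions
\begin{equation}\tag{$K_\beta$}
\e\,\frac{Z_1}{m_0}(\log^+Z_1)^\beta<\infty .
\end{equation}
Thus $(K_1)$ is the $L\log L$ condition of Kesten--Stigum type, see \cite{Tanny}.

Let us recall what is known. Assuming $p_0=0$ a.s., Grama, Liu and Miqueu
\cite{GLM} proved that $\Delta_n=O(n^{-1/2})$ if $\e X^{3+\varepsilon}<\infty$
and $\e(Z_1/m_0)^p<\infty$ for some $\varepsilon>0$ and $p>1$. In the journal
version the first condition becomes $\e X^{2+\alpha}<\infty$, $0<\alpha\le1$,
with the rate $n^{-\alpha/2}$. They obtained Cram\'er's expansion when $X$ has
an exponential moment and $\e Z_1^p/m_0<\infty$. Wasserstein and nonuniform
bounds under such conditions are given in \cite{WFGY}. Correction terms in the
central limit theorem were found by Gao \cite{Gao} and by Buraczewski and Damek
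\cite{BDa}; the latter allow $p_0\le\gamma<1$ and also require a moment of
order $p>1$. Fan, Hu and Liu \cite{FHL} assumed only $p_0=0$, $(K_1)$ and an
exponential moment of $X$. They gave the rate $n^{-1/2}\log n$, uniformly in
$n_0$, and conjectured that the logarithm can be removed.

Our criteria are expressed through a single function. As $s$ goes from $0$ to $1$,
\begin{equation}\label{h}
h_n(s)=\frac{1-f_n(s)}{1-s}=\sum_{i\ge0}\p_\xi(N_{n,1}>i)\,s^i
\end{equation}
grows from $e^{-\ell_n}$ to $m_n$. Hence
\[
D_n(v)=\log\frac{m_n}{h_n(1-e^{-v})},\qquad v\ge0,
\]
is non-increasing, with $D_n(0)=X_n+\ell_n$ and $D_n(\infty)=0$. Define
\[
J_n=\e\int_0^n\big(D(v)\wedge\sqrt n\,\big)\,dv,\qquad
J(\lambda)=\e\int_0^\infty\!\!\int_{X-D(v)}^{X}e^{\lambda u}\,du\,dv
\quad(\lambda\in\mathbb R).
\]
The sequence $(J_n)$ increases to
\[
J(0)=\e\int_0^1\log\Big(\frac{m_0(1-s)}{1-f_0(s)}\Big)\frac{ds}{1-s}\in[0,\infty].
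\]
The contribution of the random walk is measured by a classical quantity (see
Hall \cite{Hall}): with $\tilde X=(X-\mu)/\sigma$,
\[
\delta_n=\e\big[\tilde X^2;|\tilde X|>\sqrt n\big]
+\frac1{\sqrt n}\Big|\e\big[\tilde X^3;|\tilde X|\le\sqrt n\big]\Big|
+\frac1n\,\e\big[\tilde X^4;|\tilde X|\le\sqrt n\big].
\]
It always tends to $0$. We use the following assumptions, the second of which
implies the first.

\vskip0.2cm\noindent\textbf{A1.} $\e\,\ell^2<\infty$.

\vskip0.2cm\noindent\textbf{A2.} For some $\lambda_0>0$, we have
$\e e^{\lambda_0X}<\infty$ and $\e e^{\lambda_0\ell}<\infty$.

\vskip0.2cm
The conditions on $\ell$ are void when $p_0=0$, or when $p_0\le\gamma<1$. They
also follow from $\e(Z_1/m_0)^p<\infty$, because
$e^{(p-1)\ell}\le\e_\xi(Z_1/m_0)^p$ by H\"older's inequality.

We begin with the exact order of the error in the central limit theorem.

\begin{theorem}\label{thBE}
Assume \textbf{A1}. Then, for $n\ge1$,
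\[
\Delta_n+\frac1{\sqrt n}\ \asymp\ \Delta_n^*+\frac1{\sqrt n}\ \asymp\
\delta_n+\min\Big(1,\frac{1+J_n}{\sqrt n}\Big).
\]
\end{theorem}

\begin{corollary}\label{corBE}
Assume \textbf{A1}.
\begin{itemize}
\item[(i)] $\Delta_n\to0$ if and only if $J_n=o(\sqrt n)$.
\item[(ii)] $\Delta_n=O(n^{-1/2})$ if and only if $\delta_n=O(n^{-1/2})$ and
$J(0)<\infty$. In this case $\Delta_n^*=O(n^{-1/2})$.
\item[(iii)] If $p_0=0$ a.s., then $\Delta_n=O(n^{-1/2})$ if and only if
$\e X^3<\infty$ and $J(0)<\infty$.
\end{itemize}
\end{corollary}

Part (ii) is the analogue for a BPRE of Ibragimov's criterion \cite{Ib} for
sums of i.i.d.\ variables. In terms of moments, the theorem reads as follows.

\begin{corollary}\label{corMom}
\leavevmode
\begin{itemize}
\item[(i)] If $\e|X|^3<\infty$ and $(K_2)$ holds, then
$\Delta_n^*=O(n^{-1/2})$, with no assumption on $p_0$.
\item[(ii)] If $\e|X|^3+\e\ell^3<\infty$ and $(K_\beta)$ holds with
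$\frac34<\beta\le\frac32$, then $\Delta_n^*=O(n^{1/2-2\beta/3})$. For each
$\beta\in(\frac34,\frac32)$ there is such a process with $p_0=0$ and
$\Delta_n\ge c\,n^{1/2-2\beta/3}(\log n)^{-2}$ for large $n$.
\item[(iii)] If \textbf{A2} and $(K_1)$ hold, then
$\Delta_n^*=O(n^{-1/2}\log n)$. For each $\varepsilon\in(0,1)$ there is such a
process with $p_0=0$ and $\Delta_n\ge c\,n^{-1/2}(\log n)^{1-\varepsilon}$ for
large $n$.
\end{itemize}
\end{corollary}

Thus, when $p_0=0$ and $\e X^3<\infty$, the moment of order $p>1$ in
\cite{GLM} can be replaced by $(K_{3/2})$, and the exponent $3/2$ cannot be
lowered. Condition $(K_1)$ gives only the rate $n^{-1/6}$. By (iii), the
conjecture of \cite{FHL} is false, already for $n_0=0$. By Corollary
\ref{corBE}, its conclusion holds exactly when $J(0)<\infty$.

We turn to large deviations. Under \textbf{A2}, the functions
$L(\lambda)=\e e^{\lambda X}$ and $\psi=\log L$ are finite on
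$[-\lambda_0,\lambda_0]$. The Cram\'er series $\mathscr L$ of $X$ (see
\cite[Chapter VIII]{Petrov}) is determined, for small $|t|$, by
\begin{equation}\label{series}
\psi(\lambda)-\lambda\psi'(\lambda)=-\frac{t^2}2+t^3\mathscr L(t),
\qquad\text{where }\psi'(\lambda)=\mu+\sigma t.
\end{equation}

\begin{theorem}\label{thCr}
Assume \textbf{A2}. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $J(\lambda)+J(-\lambda)<\infty$ for some $\lambda>0$.
\item[(ii)] There is $c>0$ such that, for both signs, uniformly in $z\ge1$ and
$0\le x\le c\sqrt n$,
\begin{equation}\label{cramer}
\frac{\p_z\big(\pm\frac{\log(Z_n/z)-n\mu}{\sigma\sqrt n}>x\,\big|\,Z_n>0\big)}{1-\Phi(x)}
=\exp\Big\{\pm\frac{x^3}{\sqrt n}\,\mathscr L\Big(\frac{\pm x}{\sqrt n}\Big)\Big\}
\Big[1+O\Big(\frac{1+x}{\sqrt n}\Big)\Big].
\end{equation}
\item[(iii)] For $z=1$, both signs and every sequence $0\le x=o(\sqrt n)$,
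relation \eqref{cramer} holds with the last factor replaced by $1+o(1)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{corCr}
Assume \textbf{A2}. If $p_0=0$ a.s., then the assertions of Theorem \ref{thCr}
hold if and only if
\[
\e\,\frac{Z_1\log Z_1}{m_0^{1-\lambda}}<\infty\qquad\text{for some }\lambda>0 .
\]
In general they hold under $(K_\beta)$ for any $\beta>1$, and may fail under $(K_1)$.
\end{corollary}

In the setting $p_0=0$ of \cite{GLM} these characterizations carry no extra
hypothesis: \textbf{A1} is void, and \textbf{A2} is Cram\'er's condition, which
is needed to define $\mathscr L$. We do not treat the case $\e\ell^2=\infty$,
and we make no claim about it.

The proofs do not use the martingale $Z_ne^{-S_n}$. We replace $\log Z_n$ by a
Markov chain obtained by composing inverse generating functions, a device
familiar from the Seneta--Heyde norming \cite{Seneta,Heyde}. Each step of this
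chain is at most the corresponding step of $(S_n)$. Hence, in a telescoping sum
of Lindeberg's type, all the errors have the same sign, and we get lower bounds
as well as upper bounds. Generation-by-generation comparisons with $(S_n)$,
without this sign property, are used in \cite{GLM,BDa}.

Section \ref{sec2} studies the chain. Theorem \ref{thBE} and its corollaries
are proved in Section \ref{sec3}, and Theorem \ref{thCr} and its corollary in
Section \ref{sec4}.

\section{A Markov chain associated with $\log Z_n$}\label{sec2}

In this section we assume \textbf{A1}. We construct the chain, estimate its
growth, and reduce both theorems to the study of one non-negative function.

\subsection{Construction}
The function
\[
\Lambda_k(v)=-\log\big(1-f_k(1-e^{-v})\big)=v-X_k+D_k(v)
\]
is an increasing bijection from $[0,\infty)$ onto $[\ell_k,\infty)$. For
$y\ge0$ put $d_k(y)=D_k(\Lambda_k^{-1}(y\vee\ell_k))$. The function $d_k$
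depends only on $\xi_k$, is non-increasing, takes its values in
$[0,X_k+\ell_k]$, and satisfies
\begin{equation}\label{step}
y+X_k-d_k(y)=
\begin{cases}
\Lambda_k^{-1}(y)>0&\text{if }y>\ell_k,\\
y-\ell_k\le0&\text{if }y\le\ell_k.
\end{cases}
\end{equation}
It follows that $(y-\ell)^+\le\Lambda^{-1}(y\vee\ell)\le y+X^+$, so that
$D(y+X^+)\le d(y)\le D((y-\ell)^+)$. Consequently, for every non-decreasing
$g\ge0$ and every $t>0$,
\begin{equation}\label{dD}
\Big|\int_0^tg(d(y))\,dy-\int_0^tg(D(v))\,dv\Big|\le(X^++\ell)\,g(X+\ell).
\end{equation}

Let $M(z)$ be the maximum of $z$ independent standard exponential variables,
independent of everything else, with $M(0)=0$. For $z\ge1$, its density
$ze^{-y}(1-e^{-y})^{z-1}$ is at most $1$, and
\begin{equation}\label{noise}
\p(|M(z)-\log z|>t)\le e^{-t}+\exp(-e^t)\le2e^{-t},\qquad t\ge0.
\end{equation}
Under $\p_z$, let $Y_0$ have the law of $M(z)$ and be independent of $\xi$.
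Define recursively
\[
Y_{k+1}=Y_k+X_k-\eta_k,\qquad \tau=\inf\{k:Y_k\le0\},
\]
where $\eta_k=d_k(Y_k)$ for $k<\tau$ and $\eta_k=0$ for $k\ge\tau$. Thus
\[
Y_n=Y_0+S_n-A_n,\qquad A_n=\eta_0+\dots+\eta_{n-1},
\]
and $A_n$ increases to a limit $A_\infty\le\infty$. We write
$\bar Y_n=Y_n-\log z$ and $\Lambda_{0,n}=\Lambda_0\circ\dots\circ\Lambda_{n-1}$.

\begin{lemma}\label{lemDual}
For $v\ge0$ we have $\{\tau>n,\,Y_n>v\}=\{Y_0>\Lambda_{0,n}(v)\}$, and
\[
\p_z(\tau>n,\,Y_n>v\mid\xi)=\p_z(M(Z_n)>v\mid\xi).
\]
In particular $\p_z(\tau>n)=\p_z(Z_n>0)$.
\end{lemma}

\begin{proof}
By \eqref{step}, $\{\tau>n+1,\,Y_{n+1}>v\}=\{\tau>n,\,Y_n>\Lambda_n(v)\}$, and
the first claim follows by induction. The second holds because
\[
\p_z(Y_0\le\Lambda_{0,n}(v)\mid\xi)=\big(f_0\circ\dots\circ f_{n-1}(1-e^{-v})\big)^z
=\e_z\big[(1-e^{-v})^{Z_n}\mid\xi\big].\qedhere
\]
\end{proof}

\subsection{Growth of the chain}
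For $K\ge1$ let $\zeta_k=(X_k-D_k(K))\wedge K$. Then $-\ell\le\zeta\le K$, and
$\zeta\uparrow X$ as $K\to\infty$. Fix $K$ such that $\kappa=\frac13\e\zeta>0$,
and put
\[
T_k=\zeta_0+\dots+\zeta_{k-1},\qquad T_*=\inf_{k\ge0}T_k>-\infty .
\]
For $v\ge K$ we have $\Lambda_k(v)\le v-\zeta_k$. Taking $v=Y_k+\zeta_k$, we get
\begin{equation}\label{minor}
\tau>k\ \text{ and }\ Y_k+\zeta_k\ge K\quad\Longrightarrow\quad
\tau>k+1\ \text{ and }\ Y_{k+1}\ge Y_k+\zeta_k .
\end{equation}
So on $\{Y_0+T_*\ge K\}$ we have $\tau=\infty$ and $Y_k\ge Y_0+T_k$ for all
$k$. This has two consequences. First, $\rho=\p(\tau=\infty)$ is positive, and
$\p_z(\tau>n)=\p_z(Z_n>0)\ge\rho$ for all $z$ and $n$. Second, with
$\Xi=K+|T_*|+|\bar Y_0|$,
\begin{equation}\label{Xi}
\log z\le\Xi\ \text{ on }\{\tau<\infty\},\qquad
|\bar Y_k|\le\Xi+\kappa k\ \text{ on }\{\tau>k,\,Y_k\le\kappa k\}.
\end{equation}

The next lemma shows that the chain is unlikely to stay small without being killed.

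\begin{lemma}\label{lemLow}
With $a=e^{-5K}$, we have for all $y\ge0$ and $k\ge0$,
\[
\p_z(\tau>k,\,Y_k\le y\mid\xi)\le Ce^{a(y-T_k)}.
\]
\end{lemma}

\begin{proof}
Let $q=\p_\xi(Z_1\ge2)$ and $s=1-e^{-v}$. By \eqref{h}, $h'(s)\ge q$,
$h(s)\le e^v$ and $h(s)\le1+qe^v$. Therefore
\[
0\le\Lambda'(v)=1-e^{-v}\frac{h'(s)}{h(s)}\le1-qe^{-2v},\qquad
\zeta\le\log h(1-e^{-K})\le qe^K .
\]
Put $\omega(v)=e^{a(v\vee K)}$. If $v\le2K$, then $\Lambda'(v)\le e^{-a\zeta^+}$
and $\Lambda(v)\vee K\le(v\vee K)+\zeta^-$. If $v>2K$, then $\Lambda'(v)\le1$
and $\Lambda(v)\vee K\le v-\zeta$. In both cases
\[
\omega(\Lambda(v))\,\Lambda'(v)\le e^{-a\zeta}\omega(v).
\]
Since $\omega\ge1$, the chain rule gives
$\Lambda_{0,k}'(v)\le e^{-aT_k}\omega(v)$. By Lemma \ref{lemDual}, the event in
the statement is $\{\Lambda_{0,k}(0)<Y_0\le\Lambda_{0,k}(y)\}$. As the density
of $Y_0$ is at most $1$, its conditional probability is at most
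$e^{-aT_k}\int_0^y\omega(v)\,dv$.
\end{proof}

Let $\Theta=\tau+|\bar Y_\tau|$ if $\tau<\infty$, and $\Theta=0$ otherwise.

\begin{lemma}\label{lemKill}
There is a non-increasing summable sequence $(\pi_k)$ such that, for all $z$ and $k$,
\[
\p_z(\tau>k,\,Y_k\le\kappa k)\le\pi_k,\qquad \p_z(k<\tau<\infty)\le\pi_k .
\]
Moreover $\e_z\Theta\le C$. Under \textbf{A2}, we have $\pi_k\le Ce^{-ck}$,
$\e_ze^{c\,\Xi}\le C$ and $\e_ze^{c\,\Theta}\le C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemLow}, and by \eqref{minor} applied from time $k$ on, we can take
\[
\pi_k=Ce^{-a\kappa k}+\p(T_j\le2\kappa j\text{ for some }j\ge k)+\p(T_*<K-\kappa k).
\]
For a random walk with positive mean and finite variance, the minimum and the
last visit time to $(-\infty,0]$ are integrable (see \cite{Janson}). We apply
this to $(T_j)$ and $(T_j-2\kappa j)$, and obtain $\sum\pi_k<\infty$ and, with
\eqref{noise}, $\e_z\Xi\le C$. Under \textbf{A2} we have
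$\e e^{-t(\zeta-2\kappa)}<1$ for small $t>0$. Markov's inequality and a union
bound then show that $\pi_k$ and the tail of $\Xi$ decay exponentially.

By \eqref{step} and \eqref{Xi}, $\Theta\le\tau+\ell_{\tau-1}+\Xi$ on
$\{\tau<\infty\}$. Only $\ell_{\tau-1}$ remains to be controlled. We have
$\{\tau=k+1\}=\{\tau>k,\,Y_k\le\ell_k\}$, where $\ell_k$ is independent of
$Y_0,\dots,Y_k$. Also $\sum_k\p_z(\tau>k,\,Y_k\le t)\le C(1+t)$, since the
$k$-th term is at most $\pi_k$ when $\kappa k\ge t$. Hence, for $g\ge0$,
\[
\e_z[g(\ell_{\tau-1});\tau<\infty]\le C\,\e[(1+\ell)g(\ell)].
\]
The bounds on $\Theta$ follow, the exponential one by H\"older's inequality.
\end{proof}

\subsection{Comparison with the associated random walk}
In this subsection either $\lambda=0$, or \textbf{A2} holds and
$|\lambda|\le\lambda_1$, where $0<\lambda_1\le\frac12\min(1,\lambda_0)$ is small
enough. All the constants are uniform in $\lambda$. Set
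\[
\|g\|_\lambda=\sup_{x\in\mathbb R}e^{\lambda x}|g(x)|,\qquad
B_n=\frac{L(\lambda)^n}{\sqrt n}.
\]
Let $\p^\lambda$ be Cram\'er's conjugate measure: the $\xi_k$ are i.i.d., the
law of $\xi_0$ has density $e^{\lambda X}/L(\lambda)$ with respect to the
original one, and $Y_0$ is an independent standard exponential variable.

Let $U$ be uniform on $[0,1]$ and independent of everything else, and let
$G_k(x)=\p(S_k+U>x)$. As $X$ is non-degenerate, there is $t>0$ such that
$\p^\lambda(x\le X\le x+t)\le1-c$ for all $x$ and $\lambda$. The
Kolmogorov--Rogozin inequality \cite[Chapter III]{Petrov} then gives
$\p^\lambda(x-1\le S_k\le x)\le C(k+1)^{-1/2}$, whence
\begin{equation}\label{conc}
\p(x-1\le S_k\le x)\le\frac{CL(\lambda)^ke^{-\lambda x}}{\sqrt{k+1}} .
\end{equation}
The left-hand side is the density of $S_k+U$. Therefore
\begin{equation}\label{lip}
|G_k(x-s)-G_k(x-t)|\le\frac{CL(\lambda)^ke^{-\lambda x}}{\sqrt{k+1}}
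\Big|\int_s^te^{\lambda u}\,du\Big|,\qquad s,t\in\mathbb R.
\end{equation}

\begin{lemma}\label{lemSmooth}
Let $V,V'$ be random variables with $\p(|V'-V|>t\mid V)\le6e^{-t}$ for all $t$.
Put $Q(V)=\sup_xe^{\lambda x}\p(x<V\le x+1)$. Then
\[
\|\p(V>\cdot)-\p(V'>\cdot)\|_\lambda\le C\min(Q(V),Q(V')).
\]
\end{lemma}

\begin{proof}
Since $|\lambda|\le\frac12$,
\[
|\p(V>x)-\p(V'>x)|\le C\sum_{i\in\mathbb Z}e^{-|i|}\,\p(x+i<V\le x+i+1)
\le CQ(V)e^{-\lambda x}.
\]
Since $6e^{-3}<\frac12$, we also have $\p(x<V\le x+1)\le2\p(x-3<V'\le x+4)$, so
that $Q(V)\le CQ(V')$.
\end{proof}

Consider the functions
\begin{gather*}
F_n(x)=\p_z(\log(Z_n/z)>x\mid Z_n>0),\qquad
\tilde F_n(x)=\p_z(\bar Y_n+U>x\mid\tau>n),\\
R_n(x)=\p_z(\bar Y_n+U\le x<\bar Y_0+S_n+U).
\end{gather*}
As $k$ goes from $0$ to $n$, the quantity $\bar Y_k+S_n-S_k$ decreases from
$\bar Y_0+S_n$ to $\bar Y_n$. So $R_n$ is a sum of non-negative terms:
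\begin{equation}\label{tele}
R_n(x)=\sum_{k=0}^{n-1}\e_z\big[G_{n-k-1}(x-\bar Y_k-X_k)
-G_{n-k-1}(x-\bar Y_k-X_k+\eta_k)\big].
\end{equation}

\begin{lemma}\label{lemRed}
Uniformly in $z\ge1$ and $n\ge1$,
\begin{gather}
\big\|\p_z(\tau>n)(G_n-\tilde F_n)-R_n\big\|_\lambda\le CB_n,\label{red1}\\
\|F_n-\p(S_n>\cdot)\|_\lambda+B_n\asymp\|R_n\|_\lambda+B_n .\label{red2}
\end{gather}
\end{lemma}

\begin{proof}
After time $\tau$ the increments of $Y$ are those of $S$. Hence
\[
\p_z(\tau>n)\tilde F_n(x)=\e_zG_n(x-\bar Y_0)-R_n(x)
-\e_z[G_{n-\tau}(x-\bar Y_\tau);\tau\le n].
\]
By \eqref{lip} and \eqref{noise},
$|\e_zG_n(x-\bar Y_0)-G_n(x)|\le CB_ne^{-\lambda x}$. To get \eqref{red1} it
remains to show that
\begin{equation}\label{killterm}
\e_z\big[|G_{n-\tau}(x-\bar Y_\tau)-G_n(x)|;\tau\le n\big]\le CB_ne^{-\lambda x}.
\end{equation}
Let $1\le k\le n$ and $y\in\mathbb R$. Write $G_n(x)=\e G_{n-k}(x-S_k)$ and
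apply \eqref{lip}. For $\lambda=0$ and $k\le n/2$ we obtain
\[
|G_{n-k}(x-y)-G_n(x)|\le C(k+|y|)/\sqrt n,
\]
and this bound is trivial for $k>n/2$. So \eqref{killterm} follows from
$\e_z\Theta\le C$. Under \textbf{A2} we use $k(n-k+1)\ge n$ and obtain
\[
|G_{n-k}(x-y)-G_n(x)|\le CB_ne^{-\lambda x}\sqrt k\,L(\lambda)^{-k}
\Big(e^{2\lambda_1|y|}+\big(\e e^{2\lambda_1|X|}\big)^k\Big).
\]
For small $\lambda_1$ this is at most $CB_ne^{-\lambda x}e^{c(k+|y|)}$, with $c$
as in Lemma \ref{lemKill}, and \eqref{killterm} follows again.

Now apply Lemma \ref{lemSmooth} under $\p_z(\,\cdot\mid Z_n>0)$ to
$V=\log(Z_n/z)$ and $V'=M(Z_n)+U-\log z$. Its hypothesis holds by
\eqref{noise}, and by Lemma \ref{lemDual} the two tails are $F_n$ and
$\tilde F_n$. With \eqref{lip}, this gives
\[
\|F_n-\tilde F_n\|_\lambda\le
C\min\big(\|F_n-G_n\|_\lambda,\|\tilde F_n-G_n\|_\lambda\big)+CB_n .
\]
Thus $\|F_n-G_n\|_\lambda+B_n\asymp\|\tilde F_n-G_n\|_\lambda+B_n$. Moreover
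$\|G_n-\p(S_n>\cdot)\|_\lambda\le CB_n$ by \eqref{conc}, and
$\rho\le\p_z(\tau>n)\le1$. So \eqref{red2} follows from \eqref{red1}.
\end{proof}

To estimate \eqref{tele} we shall use Chebyshev's sum inequality: if $(a_k)$ is
non-negative and non-increasing, then
\begin{equation}\label{cheb}
\sum_{k=0}^{n-1}\frac{a_k}{\sqrt{n-k}}\le\frac2{\sqrt n}\sum_{k=0}^{n-1}a_k .
\end{equation}

\section{The Berry-Esseen bound for $\log Z_n$}\label{sec3}

The error $\Delta_n$ has two sources, the random walk and the function $R_n$.
The lemma of Section \ref{sec31} is used to show that they cannot cancel.
Theorem \ref{thBE} is proved in Section \ref{sec32}, and its corollaries in
Section \ref{sec33}.

\subsection{An auxiliary result}\label{sec31}
Let $H_n(x)=\p(S_n\le n\mu+x\sigma\sqrt n)-\Phi(x)$. The first inequality below
is classical \cite{Hall}. The second is a one-sided version of the reverse
Berry-Esseen inequality of Hall and Barbour \cite{HB}.

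\begin{lemma}\label{lemRW}
We have $\sup_x|H_n(x)|\le C(\delta_n+n^{-1/2})$ and
$\delta_n\le C(\sup_xH_n(x)+n^{-1})$.
\end{lemma}

\begin{proof}
For a smooth function $g$ put $|g|_*=\max_{2\le i\le4}\sup|g^{(i)}|$ and
\[
r_g(x)=g(x)-g(0)-g'(0)x-\tfrac12g''(0)x^2,\qquad
\mathcal E_n(g)=n\,\e\,r_g(\tilde X/\sqrt n).
\]
Let $\delta_n'$ be the sum of the first and third terms of $\delta_n$, and let
$\mathcal N$ be a standard normal variable. Taylor's formula gives
\begin{gather}
\Big|\mathcal E_n(g)-\frac{g'''(0)}{6\sqrt n}\,\e[\tilde X^3;|\tilde X|\le\sqrt n]\Big|
\le|g|_*\delta_n',\qquad |\mathcal E_n(g)|\le|g|_*\delta_n,\label{tay1}\\
\big|n\,\e[g(\tilde X/\sqrt n)-g(\mathcal N/\sqrt n)]-\mathcal E_n(g)\big|
\le|g|_*/n .\label{tay2}
\end{gather}
Let $\varphi$ be the characteristic function of $\tilde X$, so that
$|\varphi(t)|\le e^{-t^2/4}$ for $|t|\le c$. Taking $g(x)=e^{itx}$, we get for
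$n\ge2$ and $|t|\le c\sqrt n$,
\[
|\varphi(t/\sqrt n)^n-e^{-t^2/2}|\le(\delta_n+n^{-1})(t^2+t^4)e^{-t^2/8}.
\]
Esseen's smoothing inequality yields the first claim.

Now let $g$ and all its derivatives be bounded, with $g'$ integrable, and put
$\bar g(x)=\e g(x+\mathcal N)$. Replacing the summands one at a time by normal
variables, we have
\[
-\int g'H_n\,dx=\e g\Big(\frac{S_n-n\mu}{\sigma\sqrt n}\Big)-\e g(\mathcal N)
=\sum_{k=1}^n\e\big[g_{n,k}(\tilde X/\sqrt n)-g_{n,k}(\mathcal N/\sqrt n)\big].
\]
Here $g_{n,k}(x)=\e g(x+\Sigma_{n,k})$, and $\sqrt n\,\Sigma_{n,k}$ is an
independent sum of $k-1$ copies of $\tilde X$ and $n-k$ copies of $\mathcal N$.
By the central limit theorem $\Sigma_{n,k}\to\mathcal N$ in law, uniformly in
$k$, so that $\max_k|g_{n,k}-\bar g|_*\to0$. By \eqref{tay1} and \eqref{tay2},
\begin{equation}\label{lead}
-\int g'H_n\,dx=\mathcal E_n(\bar g)+o(\delta_n)+O(n^{-1}).
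\end{equation}

For $g(x)=e^{-x^2/2}$ we have $\bar g(x)=2^{-1/2}e^{-x^2/4}$. Then
$r_{\bar g}(x)\ge c\min(x^2,x^4)$, and $\mathcal E_n(\bar g)\ge c\delta_n'$. For
$g=\Phi$ we have $\bar g(x)=\Phi(x/\sqrt2)$ and $\bar g'''(0)\ne0$, so
\eqref{tay1} gives $\delta_n\le C(|\mathcal E_n(\bar g)|+\delta_n')$. In both
cases $|g'(x)|\le Ce^{-x^2/4}$. Hence there is a constant $C_1$ such that
\[
\delta_n\le C_1\int e^{-x^2/4}|H_n(x)|\,dx+O(n^{-1}).
\]
Finally take $g'(x)=e^{-x^2/t^2}$ with $t\ge2$. Then $|\bar g|_*\le C_2/t$,
where $C_2$ is absolute. As $\sup H_n\ge0$, we have $|H_n|\le2\sup H_n-H_n$. By
\eqref{lead} and \eqref{tay1},
\[
\int e^{-x^2/4}|H_n|\,dx\le\int g'|H_n|\,dx
\le4t\sup H_n+\frac{C_2}t\,\delta_n+o(\delta_n)+O(n^{-1}).
\]
Fixing $t\ge2C_1C_2$ gives the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thBE}}\label{sec32}
Put $\chi_n(y)=\e(d(y)\wedge\sqrt n)$. This function is non-increasing and
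bounded by $\e(X+\ell)$. By \eqref{dD} and \textbf{A1},
\begin{equation}\label{chi}
\Big|\int_0^n\chi_n(y)\,dy-J_n\Big|\le C.
\end{equation}

\emph{Upper bound.} By \eqref{lip} with $\lambda=0$, the $k$-th term of
\eqref{tele} is at most
\[
\e_z\min\Big(1,\frac{C\eta_k}{\sqrt{n-k}}\Big)
\le\frac{C\,\e_z(\eta_k\wedge\sqrt n)}{\sqrt{n-k}}.
\]
Since $d_k$ is independent of $Y_0,\dots,Y_k$, Lemma \ref{lemKill} gives
$\e_z(\eta_k\wedge\sqrt n)\le\chi_n(\kappa k)+C\pi_k$. This bound is
non-increasing in $k$, and by \eqref{chi} its sum over $k<n$ is at most
$C(1+J_n)$. By \eqref{cheb}, $\|R_n\|_0\le C(1+J_n)/\sqrt n$. Now \eqref{red2}
and Lemma \ref{lemRW} give
\[
\Delta_n^*\le C\Big(\delta_n+\frac{1+J_n}{\sqrt n}\Big).
\]
Together with $\Delta_n^*\le1$, this is the upper bound.

\emph{Lower bound.} Let $z=1$ and $\varepsilon_n=\Delta_n+n^{-1/2}$. Since
$F_n(x)-F_n(x+1)\le C\varepsilon_n$, Lemma \ref{lemSmooth} gives
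$\|F_n-\tilde F_n\|_0\le C\varepsilon_n$. Using \eqref{conc}, \eqref{red1} and
the fact that $R_n\ge0$, we get for all $x$,
\[
\p(S_n>x)\ge\tilde F_n(x)-Cn^{-1/2}\ge F_n(x)-C\varepsilon_n .
\]
Thus $\sup H_n\le C\varepsilon_n$. By Lemma \ref{lemRW}, first
$\delta_n\le C\varepsilon_n$, and then $\sup|H_n|\le C\varepsilon_n$. With
\eqref{red2} we conclude that
\begin{equation}\label{low1}
\delta_n+\|R_n\|_0\le C\varepsilon_n .
\end{equation}

It remains to bound $\|R_n\|_0$ from below. By Chebyshev's inequality we can fix
$b\ge\max(1,\mu,\sigma)$ such that, for all $0\le k<n$, each of the events
\begin{gather*}
E=\{|Y_0+S_n+U-n\mu|\le3b\sqrt n\},\qquad
E_k=\{|Y_0+S_k-k\mu|\le b\sqrt{k+1}\},\\
E_k'=\{|S_n-S_{k+1}+U-(n-k-1)\mu|\le b\sqrt n\}
\end{gather*}
has probability at least $1-\rho/4$. By definition, $R_n(x)$ is the probability
that $x$ lies in the interval of length $A_n$ with right end $Y_0+S_n+U$.
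Integrating over $|x-n\mu|\le(3b+2)\sqrt n$, we find
\begin{equation}\label{low2}
C\sqrt n\,\|R_n\|_0\ge\e[A_n\wedge2\sqrt n;E].
\end{equation}
If $\p(A_n>\sqrt n)\ge\rho/2$, this gives $\|R_n\|_0\ge c$.

Otherwise, for $k<n$, the event
$\Omega_k=E_k\cap\{\tau>k,\,A_k\le\sqrt n\}$ has probability at least $\rho/4$.
On $\Omega_k$ we have $Y_k\le2b(k+1)$, and so $\eta_k\ge d_k(2b(k+1))$.
Moreover $\Omega_k$, $\xi_k$ and $E_k'$ are independent, and
$\Omega_k\cap\{|X_k-\mu|\le\sigma\sqrt n\}\cap E_k'\subset E$. Since
\[
A_n\wedge2\sqrt n\ge\sum_{k=0}^{n-1}(\eta_k\wedge\sqrt n)\,\ind(A_k\le\sqrt n),
\]
we obtain, by \eqref{chi},
\[
\e[A_n\wedge2\sqrt n;E]\ge\frac\rho8\sum_{k=1}^n
\Big(\chi_n(2bk)-\sqrt n\,\p(|\tilde X|>\sqrt n)\Big)\ge cJ_n-C-\sqrt n\,\delta_n .
\]
In both cases \eqref{low1} and \eqref{low2} give
$\min(1,J_n/\sqrt n)\le C\varepsilon_n$. As also $\delta_n\le C\varepsilon_n$,
the theorem is proved. \qed

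\subsection{Proofs of the corollaries}\label{sec33}

\begin{proof}[Proof of Corollary \ref{corBE}]
Parts (i) and (ii) follow from Theorem \ref{thBE}, since $\delta_n\to0$ and
$J_n\uparrow J(0)$. We always have $\delta_n\le3\e|\tilde X|^3/\sqrt n$. If
$p_0=0$, then $X\ge0$, and the boundedness of
$\e[\tilde X^3;|\tilde X|\le\sqrt n]$ forces $\e X^3<\infty$. This gives (iii).
\end{proof}

Denote by $\he[\,\cdot\,]=\e[(Z_1/m_0)\,\cdot\,]$ the size-biased expectation,
under which $\xi$ keeps its law, and by $\he_\xi$ its conditional version. By
\eqref{h},
\begin{equation}\label{sb}
1-e^{-D(v)}=\he_\xi\Big[\frac1{Z_1}\sum_{i=0}^{Z_1-1}\big(1-(1-e^{-v})^i\big)\Big]
\le\he_\xi\min(1,Z_1e^{-v}).
\end{equation}
Since $t\le(1+t)(1-e^{-t})$ for $t\ge0$, we deduce that, for $n\le\infty$,
\begin{equation}\label{intD}
\int_0^nD(v)\,dv\le(1+X+\ell)\,\he_\xi\min(n,1+\log Z_1).
\end{equation}

\begin{proof}[Proof of Corollary \ref{corMom}]
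We start with the upper bounds.

(i) By Jensen's inequality,
$X+\ell=\log\e_\xi[Z_1\mid Z_1>0]\le\he_\xi\log Z_1$. So $(K_2)$ implies
\textbf{A1} and, by \eqref{intD}, $J(0)<\infty$.

(ii) By \eqref{intD} and H\"older's inequality,
\[
J_n\le C\big(\he\min(n,1+\log Z_1)^{3/2}\big)^{2/3}\le Cn^{1-2\beta/3}.
\]

(iii) By \eqref{intD},
\[
J_n\le(1+t\log n)\,\he(1+\log Z_1)+n\,\e[1+X+\ell;\,X+\ell>t\log n],
\]
and the last term is bounded if the constant $t$ is large.

We now give the examples. Let $X\ge2$ be a random variable and
$\theta=\theta(X)\ge0$. Put $r=\lceil e^{X+\theta}\rceil$ and
$q=(e^X-1)/(r-1)\le e^{-\theta}$, and let $p_r=q$, $p_1=1-q$. Then $m_0=e^X$
and $\log Z_1\le X+\theta+1$. For $v\le\theta$ we have
$h(1-e^{-v})\le1+qe^v\le2$, so that $D(v)\ge X/2$. Hence
\[
J_n\ge\tfrac12\,\e[(X\wedge\sqrt n)(\theta\wedge n)].
\]
For (ii), let $X$ have a density proportional to $x^{-4}(\log x)^{-2}$ on
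$[2,\infty)$, and let $\theta=X^{3/\beta}$. Then $\e X^3<\infty$, $(K_\beta)$
holds, and for large $n$,
\[
J_n\ge\tfrac12n^{1+\beta/3}\,\p(X>n^{\beta/3})\ge c\,n^{1-2\beta/3}(\log n)^{-2}.
\]
For (iii), let $X-2$ be standard exponential, and let
$\theta=e^XX^{-1-\varepsilon}$. Then \textbf{A2} and $(K_1)$ hold, and for
large $n$,
\[
J_n\ge\tfrac12\,\e[X\theta;X\le\log n]\ge c(\log n)^{1-\varepsilon}.
\]
All the claims now follow from Theorem \ref{thBE}.
\end{proof}

\begin{remark}
These examples conflict with some statements in the literature, which we quote
from the arXiv versions. Let $p_0=0$ and assume $(K_1)$, so that
$W_n=Z_ne^{-S_n}$ converges in $L^1$ to a limit $W$ \cite{Tanny}. Here
$\tau=\infty$, and $\p(Y_k\le2+2k\mu)\ge\frac12$ by Markov's inequality.
Jensen's inequality, Lemma \ref{lemDual} and \eqref{noise} give
\[
\e\log W\le\e\log W_n\le C-\e A_n\le C-\frac12\sum_{k<n}\e\,d(2+2k\mu).
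\]
By \eqref{dD}, $\e\log W=-\infty$ whenever $J(0)=\infty$, as in the last
example. So Lemma 2.6 and Theorem 1.2 of \cite{GLM}, on the logarithmic and
harmonic moments of $W$, need a further hypothesis on the offspring law. (In
the proof of that lemma the expectation of a product is factorized, although
all the factors contain the same quenched Laplace transform.) Likewise, the
first example with $\beta=1$ contradicts the rate $n^{-\alpha/2}$ stated in
\cite[Theorem 2.4]{FHL} under $(K_1)$ and $\e X^{2+\alpha}<\infty$, when
$\frac13<\alpha<\frac{\sqrt5-1}2$. We use none of these statements. The
Berry-Esseen bound and Cram\'er's expansion of \cite{GLM} remain valid: their
hypotheses imply $(K_2)$, so they follow from Corollaries \ref{corMom} and
\ref{corCr}.
\end{remark}

\section{Proof of Cram\'er's large deviation expansion}\label{sec4}

In this section we assume \textbf{A2} and write $L=L(\lambda)$.

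\subsection{Auxiliary results}
Cram\'er's theorem \cite[Chapter VIII]{Petrov} states that \eqref{cramer} holds
for $S_n$ in place of $\log(Z_n/z)$, without conditioning, along every sequence
$0\le x=o(\sqrt n)$. It then holds uniformly in $0\le x\le c\sqrt n$, for some
$c>0$. Indeed, otherwise we could find $n_i\uparrow\infty$ and
$x_i\le\sqrt{n_i}/i$ at which the relative error exceeds
$i(1+x_i)/\sqrt{n_i}$.

For $|\lambda|\le\lambda_0/2$ and $y\ge0$ define
\[
j_\lambda(y)=\e\int_{X-d(y)}^Xe^{\lambda u}\,du .
\]
In this integral $|u|\le X^+\vee\ell$. So $j_\lambda$ is bounded and
non-increasing, and by \eqref{dD},
\begin{equation}\label{Jj}
J(\lambda)<\infty\quad\Longleftrightarrow\quad\int_0^\infty j_\lambda(y)\,dy<\infty .
\end{equation}
For $\lambda\ne0$ we also have
\begin{equation}\label{jtilt}
j_\lambda(y)=\frac L{|\lambda|}\,\e^\lambda\big|1-e^{-\lambda d(y)}\big| .
\end{equation}

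\begin{lemma}\label{lemCr}
Suppose that $J(\lambda_*)+J(-\lambda_*)<\infty$ for some $\lambda_*>0$. Then
there is $\lambda_1>0$ such that, for all $|\lambda|\le\lambda_1$, $z\ge1$,
$n\ge1$ and $y\in\mathbb R$,
\[
|F_n(y)-\p(S_n>y)|\le\frac C{\sqrt n}\,e^{n\psi(\lambda)-\lambda y}.
\]
\end{lemma}

\begin{proof}
By \eqref{red2}, it suffices to show that $\|R_n\|_\lambda\le CB_n$. As $J$ is
convex, we may assume that $\lambda_*\le\lambda_0/2$. The function
$j=j_{\lambda_*}+j_{-\lambda_*}$ dominates $j_\lambda$ for
$|\lambda|\le\lambda_*$, and $\sum_kj(\kappa k)<\infty$ by \eqref{Jj}. Put
\[
w_k=L^{-k}\e_z[e^{\lambda\bar Y_k};\tau>k],\qquad
u_k=L^{-k}\e_z[e^{\lambda\bar Y_k}j_\lambda(Y_k);\tau>k].
\]
By \eqref{tele} and \eqref{lip},
\begin{equation}\label{Ru}
\|R_n\|_\lambda\le CL^n\sum_{k=0}^{n-1}\frac{u_k}{\sqrt{n-k}} .
\end{equation}
We split $u_k$ according to whether $Y_k>\kappa k$ or not. By \eqref{Xi}, the
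Cauchy--Schwarz inequality and Lemma \ref{lemKill}, for $\lambda_1$ small enough,
\[
u_k\le j(\kappa k)w_k+j(0)L^{-k}e^{\lambda_1\kappa k}
\big(\pi_k\,\e_ze^{2\lambda_1\Xi}\big)^{1/2}\le j(\kappa k)w_k+Ce^{-ck}.
\]
Since $\e e^{\lambda(X-d(y))}=L-\lambda j_\lambda(y)$, we also have
\[
w_{k+1}\le L^{-k-1}\e_z[e^{\lambda\bar Y_{k+1}};\tau>k]
=w_k-\frac\lambda Lu_k\le(1+Cj(\kappa k))w_k+Ce^{-ck}.
\]
By \eqref{noise}, $w_0\le C$. It follows that $\sup_kw_k\le C$, and so
$u_k\le C(j(\kappa k)+e^{-ck})$. This bound is non-increasing and summable.
Hence \eqref{Ru} and \eqref{cheb} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thCr}}
Assume (i). Let $y=n\mu\pm x\sigma\sqrt n$ with $0\le x\le c\sqrt n$. If $c$ is
small, the equation $\psi'(\lambda)=y/n$ has a solution with
$|\lambda|\le\lambda_1$. We use Lemma \ref{lemCr} with this $\lambda$, together
with \eqref{series} and the bound $e^{-x^2/2}\le C(1+x)(1-\Phi(x))$. This gives
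\[
|F_n(y)-\p(S_n>y)|\le C\,\frac{1+x}{\sqrt n}\,(1-\Phi(x))
\exp\Big\{\pm\frac{x^3}{\sqrt n}\,\mathscr L\Big(\frac{\pm x}{\sqrt n}\Big)\Big\}.
\]
Taking left limits and complements in Lemma \ref{lemCr}, we get the same bound
for the probabilities of $(-\infty,y)$. So (ii) follows from Cram\'er's theorem
for $S_n$. Clearly (ii) implies (iii).

Now assume (iii), and let $z=1$. There is $\varepsilon>0$ such that, for all
large $n$,
\begin{align}
\p(\log Z_n>y)&\ge\tfrac\rho2\,\p(S_n>y)
&&\text{for }n\mu\le y\le n(\mu+\varepsilon),\label{nec1}\\
\p(0\le\log Z_n<y)&\le3\,\p(S_n<y)
&&\text{for }y\ge n(\mu-\varepsilon).\label{nec2}
\end{align}
Indeed, \eqref{nec2} holds for $y\ge n\mu$ because $\p(S_n<n\mu)\to\frac12$. In
the remaining ranges, a failure for every $\varepsilon$ would produce a
sequence $x=o(\sqrt n)$ which, by Cram\'er's theorem, contradicts (iii).

Put $b=\mu+\varepsilon$. Fix $\lambda\ne0$ so small that
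$|\lambda|\le\frac12\min(1,\lambda_0)$, $|\psi'(\lambda)-\mu|<\varepsilon$ and
$\e^\lambda\zeta>2\kappa$. Under $\p^\lambda$ we have $S_n/n\to\psi'(\lambda)$
a.s. We show that $J(\lambda)<\infty$; the constants may now depend on $\lambda$.

\emph{The case $\lambda>0$.} Multiply \eqref{nec1} by $\lambda e^{\lambda y}$
and integrate. For large $n$ we get
\[
\e Z_n^\lambda\ge c\,\e[e^{\lambda S_n};n\mu+1\le S_n\le nb]
=cL^n\,\p^\lambda(n\mu+1\le S_n\le nb)\ge cL^n .
\]
By \eqref{noise}, $\e e^{\lambda M(i)}\ge c\,i^\lambda$ for $i\ge1$. So Lemma
\ref{lemDual} gives
\[
\e^\lambda[e^{\lambda(Y_0-A_n)};\tau>n]=L^{-n}\e[e^{\lambda Y_n};\tau>n]\ge c .
\]
By dominated convergence, $\p^\lambda(\tau=\infty,\,A_\infty<\infty)>0$. Now
$Y_k\le Y_0+S_k\le bk$ for all large $k$, $\p^\lambda$-a.s. Hence the series
$\sum_kd_k(bk)$ converges with positive probability. Its terms are independent,
so $\prod_k\e^\lambda e^{-\lambda d(bk)}>0$. By \eqref{jtilt} this means that
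$\sum_kj_\lambda(bk)<\infty$, and \eqref{Jj} gives $J(\lambda)<\infty$.

\emph{The case $\lambda<0$.} Let $y_n=n(\mu-\varepsilon)$. Multiply
\eqref{nec2} by $|\lambda|e^{\lambda y}$ and integrate over $y\ge y_n$. We get
\[
\e[e^{\lambda(y_n\vee\log Z_n)};Z_n>0]\le3L^n .
\]
By \eqref{noise} and Lemma \ref{lemDual}, it follows that
$\e[e^{\lambda(y_n\vee Y_n)};\tau>n]\le CL^n$, that is,
\[
\e^\lambda\big[e^{\lambda((y_n-S_n)\vee(Y_0-A_n))};\tau>n\big]\le C .
\]
As $y_n-S_n\to-\infty$ $\p^\lambda$-a.s., Fatou's lemma gives
$\e^\lambda[e^{\lambda(Y_0-A_\infty)};\tau=\infty]\le C$. Since
$e^{|\lambda|A_\infty}\ge\sum_k(e^{|\lambda|\eta_k}-1)$, we obtain
\begin{equation}\label{nec3}
\sum_{k\ge0}\e^\lambda\big[e^{\lambda Y_0}(e^{|\lambda|\eta_k}-1);\tau=\infty\big]<\infty .
\end{equation}
By the law of large numbers we can fix $t\ge K$ such that, with
$\p^\lambda$-probability at least $\frac12$, the inequalities
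\begin{equation}\label{tube}
T_i\ge2\kappa i-t,\qquad S_i\le bi+t
\end{equation}
hold for all $i\ge0$. Let $\Gamma_k$ be the event that $3t\le Y_0\le4t$ and that
\eqref{tube} holds for $i\le k$. It is independent of $\xi_k,\xi_{k+1},\dots$,
and $\p^\lambda(\Gamma_k)\ge c$. By \eqref{minor}, on $\Gamma_k$ we have
$\tau>k$ and $2\kappa k+2t\le Y_k\le bk+5t$. If in addition
$\ell_k\le2\kappa k$, then $Y_{k+1}\ge Y_k-\ell_k\ge2t$. In that case, by
\eqref{minor} and the choice of $t$, the probability of $\{\tau=\infty\}$ given
$Y_0,\xi_0,\dots,\xi_k$ is at least $\frac12$. Therefore \eqref{nec3} implies
\[
\sum_{k\ge0}\e^\lambda\big[e^{|\lambda|d(bk+5t)}-1;\,\ell\le2\kappa k\big]<\infty .
\]
On the other hand, as $d\le X+\ell$,
\[
\sum_{k\ge0}\e^\lambda\big[e^{|\lambda|d(bk+5t)};\,\ell>2\kappa k\big]
\le C\,\e\big[(1+\ell)e^{|\lambda|\ell}\big]<\infty .
\]
By \eqref{jtilt}, $\sum_kj_\lambda(bk+5t)<\infty$, and \eqref{Jj} gives
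$J(\lambda)<\infty$. Thus (iii) implies (i). \qed

\subsection{Proof of Corollary \ref{corCr}}
We have $\int_0^\infty(1-(1-e^{-v})^i)\,dv=\e M(i)=\sum_{k=1}^i1/k$.
Integrating the identity in \eqref{sb}, we obtain
\[
\int_0^\infty(1-e^{-D(v)})\,dv=\he_\xi\sum_{k=2}^{Z_1}\frac1k ,
\]
which lies between $\frac12\he_\xi\log Z_1$ and $\he_\xi\log Z_1$. For
$0<\lambda\le1$ and $t\ge0$ we have
$\lambda(1-e^{-t})\le1-e^{-\lambda t}\le1-e^{-t}$. Hence, for such $\lambda$,
\[
J(\lambda)=\frac1\lambda\,\e\Big[m_0^\lambda\int_0^\infty(1-e^{-\lambda D(v)})\,dv\Big]
\]
is finite if and only if $\e[m_0^{\lambda-1}Z_1\log^+Z_1]<\infty$. If $p_0=0$,
then $m_0\ge1$ and $X-D(v)\ge0$, so that both this expectation and $J(\lambda)$
are non-decreasing in $\lambda\in\mathbb R$. This proves the first claim.

In general, by \eqref{intD},
\[
J(\lambda)\le\he\big[e^{|\lambda|(X^+\vee\ell)}(1+X+\ell)(1+\log Z_1)\big].
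\]
Under $(K_\beta)$ with $\beta>1$, this is finite for small $|\lambda|$ by
H\"older's inequality. Finally, the last example of Section \ref{sec33}
satisfies \textbf{A2} and $(K_1)$, while $J(\lambda)+J(-\lambda)\ge2J(0)=\infty$
for every $\lambda$. \qed

\end{document}
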